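# Greybody Factor for a Rotating Bardeen Black Hole at Arbitrary Spin and Frequency

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the massless scalar greybody factor of the rotating Bardeen black hole without assuming slow rotation or a small regularization length. For every non-extremal hole, we express it at all frequencies as the limit of an explicit recurrence. We then prove a low-energy law whose error is controlled uniformly up to and including extremality. Its coefficient is given by an exact integral. In every mode with $l\ge1$, this coefficient is strictly smaller than the Kerr one. When the horizon radius is at least twice the regularization length, it is also strictly larger than the closed form previously obtained by asymptotic matching. Consequently, low-frequency absorption, superradiance and Hawking emission are weaker in every mode than for the Kerr hole with the same mass and spin.

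## 1 Introduction

The classical black holes (BHs) of general relativity contain curvature singularities. Regular BHs are models in which a core of finite curvature takes their place. Bardeen [1] proposed the first example, and Ayón-Beato and García [2] found a source for it in nonlinear electrodynamics. Bambi and Modesto [3] constructed its rotating version, which has mass $M$, rotation parameter $a$ and regularization length $g$.

Hawking [4] showed that BHs radiate. The spectrum seen at infinity is a thermal distribution multiplied by the greybody factor $\Gamma_{lm}(\omega)$, the net fraction of an incident partial wave that the hole absorbs. This factor is negative for superradiant modes. A recent review is given in [5].

Starobinsky [6] and Page [7] found the low-frequency greybody factors of the Kerr BH. Higuchi [8] showed that the zero-frequency scalar cross-section of a stationary BH is its horizon area. Creek et al. [9] developed a matching scheme for rotating BHs on a brane. Boonserm et al. [10] bounded the Kerr-Newman greybody factors, and Anderson et al. [11] obtained rigorous low-frequency results for static backgrounds. The static Bardeen BH has been treated numerically in [12, 13].

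Sharif and Ama-Tul-Mughani [14] obtained an approximate greybody factor for the rotating Bardeen BH under the restrictions $(a/r_h)^2\ll1$ and $(\omega r_h)^2\ll1$, where $r_h$ is the horizon radius. Their method was extended to a dark matter environment in [15]. Yang and Miao [16] obtained a low-frequency closed form at finite spin by replacing the horizon function with a quadratic polynomial. Barman Maji [17] applied asymptotic matching and WKB methods to related metrics. Kováčik [18] found anomalous low-frequency exponents for static extremal regular BHs, and Zou et al. [19] studied the Maxwell dipole of a near-extremal Hayward BH. The rotating Bardeen formulas of [14–16] carry no error estimates.

In this paper we remove both restrictions of [14]. Theorem 1 gives $\Gamma_{lm}$ exactly at all frequencies. Theorem 2 proves, with a uniform error bound, the law

$$\Gamma_{lm}\simeq\frac{4k\,\omega^{2l+1}P_l(k)}{[(2l-1)!!\,(2l+1)!!]^2},\qquad k=\omega(r_h^2+a^2)-am .$$

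Theorem 3 gives an exact integral for $P_l$ and, for $l\ge1$ and $g>0$, the bounds

$$\prod_{j=1}^l(k^2+j^2\delta^2)<P_l(k)<\prod_{j=1}^l\big(k^2+j^2(M^2-a^2)\big).$$

Here $\delta=2\pi T_H(r_h^2+a^2)$, with $T_H$ the Hawking temperature. The upper bound always holds, and the lower bound holds for $r_h\ge2g$. The left side is the coefficient found in [16], which is therefore a bound rather than the low-frequency limit.

Two of our tools are classical. Theorem 1 uses a Jaffé-Leaver series [20] and the principle that large-order series coefficients determine connection coefficients [21]. For Schwarzschild scattering, this principle appears in [22] and in the work of Ferreira and Castro discussed there. Our contribution here is to prove that it applies to the rotating Bardeen equation. Theorems 2 and 3 use the third-order equation for the squared modulus of a solution, which goes back to Appell, Milne and Hartman [23]. To our knowledge, the uniform estimate and the product bounds are new.

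Section 2 sets up the radial equation and a comparison identity. Section 3 derives the exact formula and controls the solutions in the two asymptotic regions. Section 4 matches them and draws the physical consequences. Section 5 summarizes the results.

## 2 Klein-Gordon Equation and Effective Potential

The rotating Bardeen metric is

$$ds^2=-\frac{\Delta}{\Sigma}(dt-a\sin^2\theta\,d\phi)^2+\frac{\sin^2\theta}{\Sigma}\big((r^2+a^2)d\phi-a\,dt\big)^2+\frac{\Sigma}{\Delta}dr^2+\Sigma\,d\theta^2,\tag{1}$$

$$\Sigma=r^2+a^2\cos^2\theta,\qquad \Delta=r^2+a^2-\frac{2Mr^4}{\rho^3},\qquad\rho=\sqrt{r^2+g^2}.\tag{2}$$

Our $M,a,g,\Delta$ are the $M_0,a_0,r_0,\Pi$ of [14]. We take $a,g\ge0$ and assume that $\Delta$ has a positive zero, the largest being $r_h$. Primes denote $r$-derivatives. We write

$$\delta=\tfrac12\Delta'(r_h),\quad\delta_K^2=M^2-a^2,\quad\xi=r-r_h,\quad x=r-M,\quad u=g^2/r^2 .$$

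The hole is extremal when $\delta=0$.

We first collect some properties of the exterior. We have $\Delta=x^2-\delta_K^2+\varepsilon$, where $\varepsilon=2Mr[1-(1+u)^{-3/2}]\ge0$. Differentiation gives

$$\begin{aligned}\Delta'&=2r-\frac{2M(1+4u)}{(1+u)^{5/2}},&\varepsilon-r\varepsilon'&=\frac{6Mru}{(1+u)^{5/2}},\\ r^2\varepsilon''&=\frac{6Mru(1-4u)}{(1+u)^{7/2}},&r^3\varepsilon'''&=-\frac{6Mru(3-24u+8u^2)}{(1+u)^{9/2}},\end{aligned}\tag{3}$$

$$r\Delta'-2\Delta=2M\Big(\frac r\rho\Big)^4\frac{r^2-2g^2}{\rho}-2a^2.\tag{4}$$

Expression (4) is non-negative at $r_h$. Hence $r_h^2\ge2g^2$, and (4) increases for $r>r_h$. Thus, throughout the exterior,

$$u\le\tfrac12,\qquad0<\Delta'<2r,\qquad0<s:=\frac{2\Delta}{r\Delta'}<1.\tag{5}$$

By convexity, $(1+u)^{5/2}\le1+4u$ on $[0,\frac12]$, so $\Delta'(r_h)\ge0$ gives $r_h\ge M$. From $\varepsilon\ge0$ we get $a\le M$ and $r_h\le2M$.

On $[0,\frac12]$, the function $u(1-4u)(1+u)^{-7/2}$ lies between $-\frac29$ and $\frac1{16}$. Therefore

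$$\tfrac23\le\Delta''=2+\varepsilon''\le\tfrac{19}8,\qquad r\varepsilon'''+3\varepsilon''=\frac{30Mu^2(3-4u)}{r(1+u)^{9/2}}\ge0,\tag{6}$$

$$\tfrac13\xi(\xi+\delta)\le\Delta\le2\xi(\xi+\delta),\qquad\Delta'\le3(\xi+\delta).\tag{7}$$

The massless Klein-Gordon equation separates for $\Psi=e^{-i\omega t+im\phi}S_{lm}(\theta)R(r)$, where $S_{lm}$ is a spheroidal harmonic [16]. We take $\omega>0$. With $\tau=-\int_r^\infty dr/\Delta$, the radial equation reads

$$R_{\tau\tau}+QR=0,\qquad Q=[\omega(r^2+a^2)-am]^2-\lambda\Delta.\tag{8}$$

The spheroidal operator differs from the spherical one by the bounded term $a^2\omega^2\cos^2\theta$. The min-max principle therefore gives

$$\lambda=L-2am\omega+\vartheta a^2\omega^2,\qquad L=l(l+1),\quad0\le\vartheta\le1.\tag{9}$$

Let $k=\omega(r_h^2+a^2)-am$. We assume throughout that $k$ and $\delta$ are not both zero. The ingoing solution satisfies $|R_{\rm in}|\to1$ and $\partial_\tau R_{\rm in}/R_{\rm in}\to-ik$ at the horizon. At infinity,

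$$R_{\rm in}\simeq A_{\rm in}e^{-i\omega r}r^{-1-2iM\omega}+A_{\rm out}e^{i\omega r}r^{-1+2iM\omega},\qquad R_{\rm up}\simeq e^{i\omega r}r^{-1+2iM\omega}.$$

The conserved flux $\operatorname{Im}(\bar RR_\tau)$ equals $-k$ for $R_{\rm in}$ and $\omega$ for $R_{\rm up}$. With $W=\Delta(R_{\rm in}R_{\rm up}'-R_{\rm up}R_{\rm in}')=2i\omega A_{\rm in}$, it follows that

$$\Gamma_{lm}=1-\Big|\frac{A_{\rm out}}{A_{\rm in}}\Big|^2=\frac{k}{\omega|A_{\rm in}|^2}=\frac{4\omega k}{|W|^2}.\tag{10}$$

At low energy, the inner region is governed by the effective potential $V=L\Delta$:

$$f_{\tau\tau}+Q_0f=0,\qquad Q_0=k^2-V.\tag{11}$$

Both $k$ and $\Delta$ are kept exact here. From now on $f$ denotes the ingoing solution of (11), normalized like $R_{\rm in}$, and $N_0=|f|^2$.

Any product of two solutions of (8) is annihilated by the Appell operator

$$\mathcal LF=\big(\Delta(\Delta F')'\big)'+4QF'+2Q'F.\tag{12}$$

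We write $\mathcal L_0$ when $Q$ is replaced by $Q_0$. The Green function of this operator is a square, which leads to the following comparison identity.

**Lemma 1.** *Let $(N,\kappa,r_e)$ be $(|R_{\rm in}|^2,k,r_h)$ with $k\ne0$, or $(|R_{\rm up}|^2,\omega,\infty)$. Let $F$ be smooth and put $h=F-N$. In the first case, assume $h,h_\tau,h_{\tau\tau}\to0$ at the horizon. In the second, assume $d^jh/dr^j=O(r^{-3-j})$ for $j\le2$. Then*

$$\frac{F(r)}{N(r)}-1=\frac12\int_{r_e}^rN(r_1)\,\frac{\sin^2(\kappa I)}{\kappa^2}\,\mathcal LF(r_1)\,dr_1,\qquad I=\int_{r_1}^r\frac{dr_2}{\Delta N}.\tag{13}$$

*The same identity holds for $(N_0,k,r_h)$ with the operator $\mathcal L_0$.*

*Proof.* Fix $r$. As a function of $r_1$, the quantity $v=\sqrt{N(r)N(r_1)}\,\sin(\kappa I)/\kappa$ is a real solution of the radial equation, with $v=0$ and $|v_\tau|=1$ at $r_1=r$. Put $Y=v^2/2$ and

$$B=h_{\tau\tau}Y-h_\tau Y_\tau+hY_{\tau\tau}+4QhY .$$

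Since $\mathcal LY=\mathcal LN=0$, we have $dB/dr_1=Y\mathcal LF$. At $r_1=r$ we have $B=h(r)$.

At the horizon, $Q$, $Y$, $Y_\tau$ and $Y_{\tau\tau}$ are bounded, so $B\to0$. At infinity, $Y=O(r_1^{-2})$, $Y_\tau=O(1)$, $Y_{\tau\tau}=O(r_1^2)$ and $Q=O(r_1^4)$, so $B=O(1/r_1)$. Integrating and dividing by $N(r)$ gives (13). ∎

We also use (13) for $N_0$ with $k=0$ and $\delta>0$, reading $\sin(kI)/k$ as $I$. In that application $h$ is smooth at $r_h$ and vanishes there. It thus decays exponentially in $\tau$, while $Y$ grows at most quadratically, and the proof is unchanged.

## 3 Greybody Factor

### 3.1 Analytical solution at all frequencies

Assume $\delta>0$. In the variable $\rho$, the horizon function is rational:

$$\Delta=\rho^2+a^2-g^2-2M\rho+\frac{4Mg^2}{\rho}-\frac{2Mg^4}{\rho^3}.$$

So are the coefficients of the radial equation,

$$R_{\rho\rho}+A_1R_\rho+A_0R=0,\quad A_1=\frac{\Delta_\rho}{\Delta}+\frac{g^2}{\rho(\rho^2-g^2)},\quad A_0=\frac{\rho^2Q}{(\rho^2-g^2)\Delta^2}.\tag{14}$$

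Its finite singular points lie among $0$, $\pm g$ and the zeros of $\Delta$. We claim that all of them except $\rho_h=\rho(r_h)$ have real part less than $\rho_h$.

Put $\gamma=g^2/\rho_h^2\le\frac13$ and $w=\rho_h/\rho$. Taking divided differences gives

$$\Delta=(\rho-\rho_h)\Big[\frac{2\delta\rho_h}{r_h}+(\rho-\rho_h)H\Big],\quad H=1+\frac M{\rho_h}\big[(4\gamma-6\gamma^2)w-4\gamma^2w^2-2\gamma^2w^3\big].\tag{15}$$

If $\operatorname{Re}\rho\ge\rho_h$, then $|w|\le1$ and $\operatorname{Re}w\ge0$. Since $M\le\rho_h$, we get $\operatorname{Re}H\ge1-6\gamma^2\ge\frac13$. A second zero in this half-plane would satisfy $\rho-\rho_h=-2\delta\rho_h/(r_hH)$, which has negative real part. This contradiction proves the claim.

We can therefore fix $b>0$ such that the half-plane $\operatorname{Re}\rho\ge\rho_h-b/2$ contains none of these points except $\rho_h$. The map $z=(\rho-\rho_h)/(\rho-\rho_h+b)$ takes it onto the closed unit disc with $z=1$ removed. Up to a constant phase,

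$$R_{\rm in}=\chi(z)S(z),\quad\chi=z^{-ik/2\delta}(1-z)^{1-2iM\omega}e^{i\omega bz/(1-z)},\quad S=\sum_{n\ge0}S_nz^n,\tag{16}$$

where $S_0=1$ and $S$ is analytic on the closed disc except at $z=1$.

To compute the coefficients, put $\Lambda=\chi_z/\chi$ and $J=bA_1(1-z)^{-2}-2(1-z)^{-1}$. Then $zS_{zz}+pS_z+qS=0$, where

$$p=z(J+2\Lambda)=\sum p_jz^j,\qquad q=z\Big[\frac{b^2A_0}{(1-z)^4}+J\Lambda+\Lambda_z+\Lambda^2\Big]=\sum q_jz^j$$

are rational, regular at $z=0$, and $p_0=1-ik/\delta$. Hence

$$(n+1)\Big(n+1-\frac{ik}\delta\Big)S_{n+1}=-\sum_{j=0}^n\big(j\,p_{n+1-j}+q_{n-j}\big)S_j.\tag{17}$$

Clearing denominators in $p$ and $q$ turns this into a recurrence with a fixed number of terms.

Infinity is an irregular singular point of (14) of rank one. The two solutions $e^{\pm i\omega\rho}\rho^{-1\pm2iM\omega}(1+O(1/\rho))$ keep this form throughout $|\arg\rho|\le\pi/2$ [24, Ch. 7, §2]. Set $z=e^{-\zeta}$, so that $z/(1-z)=1/\zeta-\frac12+O(\zeta)$. For small $\zeta$ with $\operatorname{Re}\zeta\ge0$, we obtain

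$$S=c\,\zeta^{4iM\omega}e^{-2i\omega b/\zeta}\big(1+O(\zeta)\big)+O(1),\qquad|c|=|A_{\rm in}|/b.\tag{18}$$

We now apply Cauchy's formula

$$S_n=\frac1{2\pi}\int_{-\pi}^\pi S(e^{-\zeta})e^{n\zeta}\,d\theta,\qquad\zeta=\sigma+i\theta,\quad\sigma=\sqrt{\omega b/n}.$$

The bounded term in (18), and the part of the contour away from $z=1$, contribute $O(e^{\sqrt{\omega bn}})$. In the remaining term the exponent satisfies

$$\operatorname{Re}\Big(n\zeta-\frac{2i\omega b}\zeta\Big)=\sqrt{\omega bn}\,\Big[2-\frac{(\sigma+\theta)^2}{\sigma^2+\theta^2}\Big].$$

Its only maximum is at the saddle point $\zeta_0=(1-i)\sigma$, and the bracket is at most $8/5$ for $|\theta|\ge3\sigma$. At $\zeta_0$ the second derivative of the exponent has modulus $2n/|\zeta_0|$, and $|\zeta_0^{4iM\omega}|=e^{\pi M\omega}$.

After rescaling $\zeta$ by $\sigma$, this is a simple saddle-point integral with large parameter $\sqrt{\omega bn}$ [24, Ch. 4, §7]. The factor $O(\zeta)$ gives a relative error $O(\sigma)$. Thus

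$$|S_n|=\Big(\frac{|\zeta_0|}{4\pi n}\Big)^{1/2}e^{\pi M\omega+2\sqrt{\omega bn}}\big(|c|+O(n^{-1/2})\big).$$

Combining this with (10) proves our first result.

**Theorem 1.** *For every non-extremal rotating Bardeen BH, every mode $(l,m)$ and every $\omega>0$, we have $\Gamma_{lm}=k/(\omega|A_{\rm in}|^2)$ with*

$$\omega|A_{\rm in}|^2=2\pi\sqrt{2\omega b^3}\,e^{-2\pi M\omega}\lim_{n\to\infty}n^{3/2}e^{-4\sqrt{\omega bn}}\,|S_n|^2,\tag{19}$$

*where $S_n$ is given by (17). For fixed parameters, the $n$-th term differs from the limit by $O(n^{-1/2})$.*

### 3.2 Near-horizon solution

We turn to low energy and allow $\delta=0$. Until the statement of Theorem 2 we set $M=1$ and take $\omega$ small. The constants in $\lesssim$ and $O(\cdot)$ depend only on $l$. In particular, $a$, $g$, $r_h$ and $|k|$ are $O(1)$.

**Lemma 2.** *The function $N_0$ satisfies*

$$N_0\ge1,\qquad0\le\frac{N_0'}{N_0}\le2\sqrt{\frac L\Delta},\qquad N_0\le\Big(1-\frac V{k^2}\Big)^{-1/2}\ \text{ where }V<k^2.\tag{20}$$

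*Moreover, there is a number $P_l(k)>0$ such that, for $x$ larger than a constant depending only on $l$,*

$$N_0=\frac{[(2l-1)!!]^2}{P_l(k)}\,x^{2l}\big(1+O(x^{-2})\big).\tag{21}$$

*Proof.* For $l=0$ we have $N_0=1$ and $P_0=1$, with $(-1)!!=1$. Let $l\ge1$. By (5) and (6), the derivatives

$$V_\tau=L\Delta\Delta',\quad V_{\tau\tau}=L\Delta(\Delta'^2+\Delta\Delta''),\quad V_{\tau\tau\tau}=L\Delta\Delta'\big[\Delta'^2+\Delta\big(4\Delta''+\tfrac12sr\varepsilon'''\big)\big]$$

are positive. For $k\neq0$, take $F=(1-V/k^2)^{-1/2}$ on the interval where $V<k^2$. The last two terms of $\mathcal L_0F$ cancel, so $\Delta\mathcal L_0F=F_{\tau\tau\tau}\ge0$. Lemma 1 gives $N_0\le F$.

It follows that

$$|f|_{\tau\tau}=(V-k^2+k^2/N_0^2)\,|f|\ge0$$

everywhere, and this also holds for $k=0$. Hence $|f|$ increases from $1$, and $|f|_{\tau\tau}\le V|f|$. Multiplying by $|f|_\tau$ and integrating gives $(|f|_\tau)^2\le V|f|^2$, because $V$ increases. This proves (20).

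Infinity is a regular singular point of (11), and $\Delta=x^2(1+O(x^{-2}))$. There are therefore real Frobenius solutions

$$f_1=x^l\big(1+O(x^{-2})\big),\qquad\psi=x^{-l-1}\big(1+O(x^{-2})\big).$$

A logarithm can first occur at relative order $x^{-2l-1}$. The remainders are differentiable, and uniform because the parameters are bounded.

Write $f=C_1f_1+C_2\psi$ and evaluate Wronskians at a fixed large $x_0$. There $\operatorname{Re}(f'/f)\ge0$, whereas $\psi'/\psi$ is close to $-(l+1)/x_0$. Hence $|C_1|\gtrsim|f(x_0)|$. By (20) and flux conservation, $|f'/f|\lesssim1$ at $x_0$, so $|C_2|\lesssim|f(x_0)|$. Thus $|C_2/C_1|\lesssim1$, and (21) holds with $P_l=[(2l-1)!!]^2/|C_1|^2$. ∎

The same argument defines $P_l(k)$ for every real $k$ with $(k,\delta)\ne(0,0)$. Near the horizon, $V$ is $O(\tau^{-2})$ if $\delta=0$ and exponentially small if $\delta>0$. The Volterra equation for $f$ then shows that $P_l$ is continuous in $k$ on this set.

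Put $\mu=|k|+\delta$. We next show that

$$G(r):=N_0(r)\min\Big(\frac1{|k|},\int_r^\infty\frac{dr_1}{\Delta N_0}\Big)\lesssim\frac1\mu\ln\Big(1+\frac\mu\xi\Big).\tag{22}$$

Since $N_0$ increases, (7) gives $G\le(3/\delta)\ln(1+\delta/\xi)\le3/\xi$, where the middle expression is read as $3/\xi$ if $\delta=0$. This proves (22) when $\delta\ge|k|$.

Suppose $\delta<|k|$. By (7), $V\le k^2/2$ for $\xi\le c_*|k|$, where $c_*>0$ depends only on $l$. In that region (20) gives $G\le\sqrt2/|k|$. For $\xi>c_*|k|$ we use $G\le3/\xi$. Both bounds imply (22).

Now let $N=|R_{\rm in}|^2$ with $k\ne0$. From (9) and $am=\omega(r_h^2+a^2)-k$, we have

$$Q-Q_0=2k\omega(r^2-r_h^2-\Delta)+\omega^2(r^2-r_h^2)^2+\omega^2\big[2(r_h^2+a^2)-\vartheta a^2\big]\Delta.\tag{23}$$

By (3), the function $r^2-r_h^2-\Delta$ vanishes at $r_h$ and has a bounded derivative. Also $\mathcal LN_0=4(Q-Q_0)N_0'+2(Q-Q_0)'N_0$. Equations (7) and (20) therefore give

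$$|\mathcal LN_0|\lesssim N_0\big[\omega|k|+\omega^2(\delta+\xi+\xi^3)\big].$$

Apply Lemma 1 with $F=N_0$. As long as $\frac12\le N/N_0\le2$ on $(r_h,r)$, the kernel $N\sin^2(kI)/k^2$ is at most $8G^2/N_0$. Using (22), we find

$$\Big|\frac{N_0}N-1\Big|\lesssim\int_0^\xi G^2\big[\omega|k|+\omega^2(\delta+\xi_1+\xi_1^3)\big]d\xi_1\lesssim\omega+\omega^2\ln\Big(2+\frac\xi\mu\Big)+\omega^2\xi^2.$$

Define $X=\omega^{-1/2}$ and $\eta=\omega+\omega^2\ln(2+1/\mu)$. For $\xi\le2X$ the right side is $O(\eta)$. If $\eta$ is small, continuity shows that $N/N_0$ never leaves $[\frac12,2]$ in this range. Since $\xi\le x$,

$$|R_{\rm in}|^2=N_0\big(1+O(\eta)\big)\qquad\text{for }x\le2X.\tag{24}$$

### 3.3 Far-field solution

Let $U=|R_{\rm up}|^2$. We compare it with the squared modulus of a spherical Hankel function [25, §10.49],

$$U_0=\omega^2|h_l^{(1)}(\omega x)|^2=\sum_{j=0}^l\frac{b_j}{\omega^{2j}x^{2j+2}},\qquad b_j>0,\quad b_0=1,\quad b_l=[(2l-1)!!]^2.\tag{25}$$

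The operator (12) annihilates $U_0$ when $\Delta$ is replaced by $x^2$ and $Q$ by $\omega^2x^4-Lx^2$. For $x\ge X$,

$$\Delta-x^2=O(1),\qquad Q-(\omega^2x^4-Lx^2)=O(\omega^2x^3+1),$$

and each derivative gains a factor $1/x$. Hence $|\mathcal LU_0|\lesssim U_0(\omega^2x^2+1/x)$.

Because $x^2U_0$ is non-increasing, for $r<r_1$ we have

$$U_0(r_1)\int_r^{r_1}\frac{dr_2}{\Delta U_0}\lesssim\frac1{x_1}.$$

For $\omega x_1\ge1$ we also have $U_0(r_1)/\omega\lesssim1/(\omega x_1^2)$. So, as long as $\frac12\le U/U_0\le2$ on $(r,\infty)$, Lemma 1 gives

$$\Big|\frac{U_0}U-1\Big|\lesssim\int_X^\infty\frac{\omega^2x^2+1/x}{x^2(1+\omega x)^2}\,dx\lesssim\omega+X^{-2}=2\omega.$$

The continuity argument, started at infinity, yields

$$|R_{\rm up}|^2=U_0\big(1+O(\omega)\big)\qquad\text{for }x\ge X.\tag{26}$$

## 4 Matching to an Intermediate Regime

Both (24) and (26) hold for $X\le x\le2X$. There, (21) and (25) give

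$$|R_{\rm in}|=\frac{(2l-1)!!}{\sqrt{P_l}}\,x^l\big(1+O(\eta)\big),\qquad|R_{\rm up}|=\frac{(2l-1)!!}{\omega^lx^{l+1}}\big(1+O(\eta)\big).$$

Across this interval the two phases change by $|k|\int dr/(\Delta N)\lesssim1/X$ and $\omega\int dr/(\Delta U)\lesssim\omega X$. Both changes are $O(\omega^{1/2})$.

We now take moduli in the exact identity

$$\Big[\frac{R_{\rm up}}{R_{\rm in}}\Big]_{x=X}^{x=2X}=W\int_X^{2X}\frac{dx}{\Delta R_{\rm in}^2}.\tag{27}$$

Phase variations affect the modulus of either side only at second order, that is, by a factor $1+O(\omega)$. The factor $X^{-2l-1}(1-2^{-2l-1})$ cancels, leaving

$$|W|=\frac{(2l-1)!!\,(2l+1)!!}{\omega^l\sqrt{P_l}}\big(1+O(\eta)\big).$$

We substitute this into (10) and restore $M$. The case $k=0$, $\delta>0$ is immediate, since then $\Gamma_{lm}=0$. This proves the following.

**Theorem 2.** *For each $l$ there are constants $C_l,\eta_l>0$ with the following property. Take any rotating Bardeen BH, extremal or not, and any $|m|\le l$ and $\omega>0$ such that $(k,\delta)\ne(0,0)$ and*

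$$\eta:=M\omega+(M\omega)^2\ln\Big(2+\frac M{|k|+\delta}\Big)\le\eta_l .$$

*Then*

$$\Gamma_{lm}=\frac{4k\,\omega^{2l+1}P_l(k)}{[(2l-1)!!\,(2l+1)!!]^2}\,(1+\mathcal E),\qquad|\mathcal E|\le C_l\,\eta.\tag{28}$$

No relation between $\omega$ and $T_H$ is required. The error is $O(M\omega)$ unless $|k|+\delta<Me^{-1/(M\omega)}$, which confines the exception to an exponentially narrow window around the superradiant threshold of an almost extremal hole.

### 4.1 The low-energy coefficient

Let $l\ge1$. For $j\ge1$, define

$$D_j=\frac{\Delta'^2}4-\Delta+\alpha_j\Delta\varepsilon''+\frac{\Delta^2\varepsilon'''}{4j^2\Delta'},\qquad\alpha_j=\frac{3j+1}{4j^2}.\tag{29}$$

These functions are bounded, with limits $\delta^2$ at the horizon and $\delta_K^2$ at infinity. Direct differentiation gives

$$\big(\Delta(\Delta(\Delta^j)')'\big)'=j^3\Delta^{j-1}\Delta'^3+j(3j+1)\Delta^j\Delta'\Delta''+j\Delta^{j+1}\Delta'''.$$

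Adding the two remaining terms of $\mathcal L_0$, we obtain

$$\mathcal L_0\Delta^j=4j(k^2+j^2D_j)\Delta'\Delta^{j-1}-2(2j+1)\big[L-j(j+1)\big]\Delta'\Delta^j.\tag{30}$$

For $j=0$ only the second term is present.

Choose $d\ge0$ with $k^2+d^2>0$, and write $\Pi_l(k;d)=\prod_{j=1}^l(k^2+j^2d^2)$. Define $F=\sum_{j=0}^lc_j\Delta^j$ by

$$c_0=1,\qquad c_j=\frac{(2j-1)(l+j)(l-j+1)}{2j\,(k^2+j^2d^2)}\,c_{j-1}.\tag{31}$$

All $c_j$ are positive, and $c_l=[(2l-1)!!]^2/\Pi_l$. The sum of the terms (30) telescopes to

$$\mathcal L_0F=4\Delta'\sum_{j=1}^lj^3c_j\Delta^{j-1}(D_j-d^2).$$

We insert this into (13) and let $r\to\infty$. By (21), the left side tends to $P_l/\Pi_l-1$. The kernel tends to the square of

$$\frac{\sqrt{N_0(r_1)}}{k}\,\sin\Big(k\int_{r_1}^\infty\frac{dr}{\Delta N_0}\Big).$$

This is a real solution of (11), and its decay at infinity identifies it as $\sqrt{P_l}\,\psi/(2l+1)!!$. Dominated convergence applies, since the integrand is $O(r_1^{-3})$ at infinity and at most $O(\ln^2\xi_1)$ at the horizon. Hence

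$$\frac1{P_l(k)}=\frac1{\Pi_l(k;d)}+\frac2{[(2l+1)!!]^2}\sum_{j=1}^lj^3c_j\int_{r_h}^\infty\psi^2\,\Delta'\Delta^{j-1}(d^2-D_j)\,dr.\tag{32}$$

For $g=0$ we have $D_j\equiv\delta_K^2$. Then $P_l=\Pi_l(k;\delta_K)$, and (28) is Starobinsky's formula [6]. For $g>0$, the sign of the integrand can be determined for two choices of $d$.

*The choice $d=\delta_K$.* From $\Delta=x^2-\delta_K^2+\varepsilon$ we have

$$\delta_K^2-\Big(\frac{\Delta'^2}4-\Delta\Big)=\varepsilon-\frac{\varepsilon'\Delta'}2+\frac{\varepsilon'^2}4 .$$

Substituting $\Delta=sr\Delta'/2$ in the last two terms of (29) and using (3), we find

$$\delta_K^2-D_j=\frac{\varepsilon'^2}4+\Big(1-\frac{\Delta'}{2r}\Big)\varepsilon+\frac{3Mu\,\Delta'}{(1+u)^{9/2}}\,B_j,\tag{33}$$

$$B_j=\Big(1-\alpha_js+\frac{3s^2}{8j^2}\Big)+\Big(2+3\alpha_js-\frac{3s^2}{j^2}\Big)u+\Big(1+4\alpha_js+\frac{s^2}{j^2}\Big)u^2.$$

Since $0<s<1$ and $j^{-2}\le\alpha_j\le1$, all three brackets are positive. By (5), $D_j<\delta_K^2$ throughout the exterior. The limit $r\to r_h$ in (33) also gives $\delta<\delta_K$.

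*The choice $d=\delta$.* Suppose $r_h\ge2g$, so that $\varepsilon''>0$ in the exterior. The function $\Delta'^2/4-\Delta$ starts at $\delta^2$ and has derivative $\Delta'\varepsilon''/2>0$. By (6), the remaining terms of (29) satisfy

$$\Delta\Big(\alpha_j\varepsilon''+\frac{s\,r\varepsilon'''}{8j^2}\Big)\ge\Delta\varepsilon''\Big(\alpha_j-\frac3{8j^2}\Big)>0 .$$

Thus $D_j>\delta^2$.

Finally, if $r_h<2g$ then $\Delta'(2g)>0$, which by (3) means $g>32M/5^{5/2}$. We have proved the following.

**Theorem 3.** *Let $g>0$, $l\ge1$ and $(k,\delta)\ne(0,0)$. The coefficient $P_l(k)$ is given exactly by (32), and*

$$P_l(k)<\prod_{j=1}^l\big(k^2+j^2(M^2-a^2)\big).\tag{34}$$

*If $r_h\ge2g$, which holds at every spin when $g\le32M/5^{5/2}\approx0.572M$, then also*

$$P_l(k)>\prod_{j=1}^l(k^2+j^2\delta^2).\tag{35}$$

The two bounds coincide at $g=0$, and by (33) we have $\delta_K^2-\delta^2=O(g^2)$. For a massless field, Eq. (68) of [16] is the leading term of (28) with $P_l$ replaced by the right side of (35). It therefore strictly underestimates the low-frequency amplification whenever $g>0$ and $r_h\ge2g$.

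As an example, take $l=1$, $a=k=0$ and $M=1$. To first order in $g^2$, we have $\delta_K^2-D_1=9g^2/(4x)$. At $g=0$ we have $\psi=3\mathsf Q_1(x)$, where $\mathsf Q_1$ is the Legendre function of the second kind. Since $\int_1^\infty\mathsf Q_1^2\,dx=(\pi^2/6-1)/3$ [25, §14.17], Eq. (32) gives

$$P_1(0)=1-\Big(\frac{\pi^2}2-3\Big)g^2+o(g^2).$$

Here $\pi^2/2-3\approx1.935$, whereas the lower bound is $\delta^2=1-\frac94g^2+O(g^4)$.

### 4.2 Extremal black holes

Let $\delta=0$ and $l\ge1$. We show that the hypothesis in (35) is sharp within the extremal family. Put $y=-\tau$. Near the horizon,

$$V=\frac{\nu^2-\frac14}{y^2}+V_1,\qquad V_1=O(y^{-3}\ln y),\qquad\nu^2=\frac14+\frac{2L}{\Delta''(r_h)}.$$

For $k>0$, let $e_k=\sqrt{\pi ky/2}\,H^{(1)}_\nu(ky)$. Its modulus decreases in $y$ because $\nu>\frac12$ [26, §13.74]. Up to a constant phase, $\Phi=f/e_k$ solves

$$\Phi(y)=1+\int_y^\infty\Big[\int_y^{y_1}\frac{e_k(y_1)^2}{e_k(y_2)^2}\,dy_2\Big]V_1(y_1)\Phi(y_1)\,dy_1 .$$

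The bracket is bounded by $y_1$, and $y_1V_1$ is integrable at infinity. The Neumann series therefore converges uniformly in $k$, and we may let $k\to0$ term by term.

Since $e_k$ behaves as a constant times $(ky)^{1/2-\nu}$, the function $k^{\nu-1/2}f$ converges locally uniformly to a nonzero multiple of the $k=0$ solution $f_0\simeq y^{1/2-\nu}$. The differential equation gives convergence of the derivatives as well. By convexity, $f_0$ is positive and increasing in $r$, so its Wronskian with $\psi$ is nonzero. Hence

$$P_l(k)=C\,|k|^{2\nu-1}\big(1+o(1)\big)\qquad(k\to0),\tag{36}$$

with $C>0$ depending on $l$ and the BH. By Theorem 2, $\Gamma_{l0}$ is then asymptotically proportional to $\omega^{2l+1+2\nu}$.

For $a=0$ we have $\Delta''(r_h)=\frac43$, which recovers the exponent found by Kováčik [18]. In general, the extremal holes satisfy

$$a^2=\frac{r_h^2(r_h^2-2g^2)}{r_h^2+4g^2}.$$

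Together with (3), this shows for $g>0$ that $2\nu-1>2l$ exactly when $r_h<2g$, or equivalently $a<g$. For every such hole, (35) fails at small $k$. At $a=g$ the exponent of $\Gamma_{l0}$ equals the extremal Kerr value $4l+2$.

### 4.3 Emission rate and absorption cross-section

The direction-averaged partial cross-section and the particle emission rate of a mode are

$$\sigma_{lm}=\frac{\pi\Gamma_{lm}}{\omega^2},\qquad\frac{d^2\mathcal N_{lm}}{dt\,d\omega}=\frac1{2\pi}\,\frac{\Gamma_{lm}}{e^{2\pi k/\delta}-1},\tag{37}$$

with the limit $\delta\to0^+$ understood at extremality. Theorem 2 gives

$$\sigma_{00}=4\pi(r_h^2+a^2)\big(1+O(M\omega)\big),$$

uniformly over the whole family.

Now fix a hole with $g>0$ and compare it with the Kerr hole of the same $M$ and $a$. Since $\varepsilon>0$, the Kerr horizon radius $r_+=M+\delta_K$ exceeds $r_h$. There are two cases as $\omega\to0$.

If $am\ne0$, then $k\to-am$ for both holes. The ratio of the greybody factors tends to $P_l(-am)/\Pi_l(-am;\delta_K)$, which is less than one by (34). The function $k/(e^{2\pi k/\delta}-1)$ increases with $\delta$ for either sign of $k$. As $\delta<\delta_K$, the limiting ratio of the emission rates is smaller still.

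If $am=0$, then $k=\omega(r_h^2+a^2)$. By (34), or by $P_0=1$ when $l=0$, the upper limit of the first ratio is at most $(r_h^2+a^2)/(r_+^2+a^2)$. That of the second is at most $\delta/\delta_K$. This gives our last result.

**Corollary.** *For every rotating Bardeen BH with $g>0$ and every mode $(l,m)$, the ratios of $|\Gamma_{lm}|$ and of the emission rate to their Kerr values at the same $M$ and $a$ have upper limits strictly less than one as $\omega\to0$.*

## 5 Conclusions

We have obtained the scalar greybody factor of the rotating Bardeen BH without the slow-rotation and low-energy approximations of [14]. Equation (19) is exact at every frequency for every non-extremal hole. Equation (28) gives the low-energy behavior with an error bound that remains valid at extremality. Its coefficient has the exact representation (32) and obeys the closed-form bounds (34) and (35).

These bounds show that the Starobinsky product built from the Bardeen surface gravity [16] is not the true low-frequency coefficient. For $r_h\ge2g$ it lies strictly below it. For extremal holes with $g>0$, $a\ne g$, $l\ge1$ and $m=0$, it gives the wrong power of the frequency.

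At fixed mass and spin, the regular core suppresses low-frequency absorption, superradiance and emission in every mode. In this part of the spectrum, the effect is opposite to the faster evaporation suggested in [14]. The comparison is mode by mode and does not settle the total emitted power, for which intermediate frequencies matter. The constants in Theorem 2 depend on $l$ and have not been evaluated, and the all-frequency formula excludes exactly extremal holes.
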